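\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\OCA}{\mathrm{OCA_T}}
\newcommand{\rs}{\mathord{\upharpoonright}}
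\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sh}{Sh}

\title[Universality of reduced products]{Universality of reduced products: Automorphisms, isomorphisms, and the limits of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that all automorphisms of $\cP(\N)/\Fin$ are trivial, as they are under the Open Colouring Axiom. We prove that the automorphism group of any Borel structure is then the automorphism group of a reduced product of finite structures modulo $\Fin$, and that isomorphism of Borel structures reduces to isomorphism of reduced products of finite directed graphs. It follows that isomorphism of reduced products is $\Sigma^2_1$-complete and their rigidity is $\Pi^2_1$-complete, even within a single complete theory. Thus under forcing axioms there is no projective classification of reduced products, and no projective dividing line between the rigid ones and the others. We also find a reduced product that has $2^{\fc}$ automorphisms under Martin's Maximum but consistently has only one.
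\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the reach of a rigidity programme that began with the Boolean algebra $\cP(\N)/\Fin$. Under the Continuum Hypothesis (CH) this algebra has $2^{\fc}$ automorphisms \cite{Ru}, where $\fc=2^{\aleph_0}$. Shelah \cite{Sh} proved the consistency of the following statement.
\begin{quote}
$\Triv$: Every automorphism of $\cP(\N)/\Fin$ is induced by a bijection between cofinite subsets of $\N$.
\end{quote}
It follows from the Proper Forcing Axiom, PFA \cite{ShSt}, from the Open Colouring Axiom $\OCA$ together with Martin's Axiom, MA \cite{Ve}, and even from $\OCA$ alone \cite[Theorem~1]{DFV1}.

Since $\cP(\N)/\Fin$ is the reduced power of the two-element Boolean algebra, one would like a version of Shelah's theorem for arbitrary reduced products $\prod_nM_n/\Fin$ of countable structures. De Bondt, Farah and Vignati \cite{DFV1} and Farah, Gannon and Touchard \cite{FGT} single out two problems. One is to determine when two reduced products are isomorphic. The other is to find a notion of trivial isomorphism such that, under forcing axioms, there are no other isomorphisms. A third problem, which motivates \cite{DFV2}, is to identify what makes a reduced product rigid; see also \cite[\S8.3]{FGT} and \cite[Question~1.1]{FGVV}.

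Two extremes are well understood. A reduced product with a stable theory is saturated in ZFC \cite[Theorem~1]{DFV2}. If infinite, it is therefore determined by its theory and has $2^{\fc}$ automorphisms. If instead the factors come from a class that \emph{recognizes coordinates}, then $\OCA$ and MA imply that every isomorphism is assembled from maps between individual factors \cite[Theorem~7]{DFV1}. The main theorem of \cite{FGT} shows that recognizing coordinates is a syntactic property, and that paper verifies it for many classes of groups. There are analogous rigidity theorems for metric structures, such as the recent \cite{DT}. These results suggest a general theory in which every isomorphism is trivial up to some stable part, and in which rigidity can be read off from the factors.

We prove that there is no such general theory, even for finite factors. The obstacle is $\Triv$ itself.

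A \emph{Borel structure} is a structure in a countable relational language whose universe is a Borel subset of a Polish space and whose relations are Borel. A family $(\A_x)_{x\in2^\N}$ of such structures is \emph{Borel} if the universes and the relations are the sections of Borel sets. Isomorphisms and automorphisms are never assumed to be definable. Digraphs may have loops.

\begin{thm}\label{T.main}
There is a finite relational language $\cL$ with the following property. For every Borel family $(\A_x)_{x\in2^\N}$ there are finite $\cL$-structures $M^x_n$ and finite digraphs $\Gamma^x_n$, depending only on $n$ and $x\rs n$, such that $\cM^x=\prod_nM^x_n/\Fin$ and $\cG^x=\prod_n\Gamma^x_n/\Fin$ satisfy the following.
\begin{enumerate}
\item\label{main.th} The first-order theories of $\cM^x$ and of $\cG^x$ do not depend on $x$.
\item\label{main.iso} If $\A_x\cong\A_y$ then $\cG^x\cong\cG^y$. The converse follows from $\Triv$.
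\item\label{main.aut} There is a Borel injection of the universe of $\A_x$ into $\cM^x$, along which every automorphism of $\A_x$ extends to an automorphism of $\cM^x$. If $\Triv$ holds, then these extensions are unique and $\cM^x$ has no other automorphisms. Hence $\Aut(\cM^x)\cong\Aut(\A_x)$.
\end{enumerate}
\end{thm}

A set of reals is $\Sigma^2_1$ if it is defined by a formula $(\exists X\subseteq2^\N)\,\theta(x,X)$, where $\theta$ has real parameters and quantifies only over integers and reals. Complements of such sets are $\Pi^2_1$. Completeness refers to continuous reductions, with sequences of finite structures coded by reals. Every projective set is $\Sigma^2_1$, so a $\Sigma^2_1$-complete set is not projective. The definition of isomorphism of reduced products is $\Sigma^2_1$, and the next theorem says that it cannot be simplified.

\begin{thm}\label{T.complete}
Assume $\Triv$.
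\begin{enumerate}
\item Isomorphism of reduced products of finite digraphs modulo $\Fin$ is a $\Sigma^2_1$-complete set of pairs.
\item The set of sequences of finite $\cL$-structures whose reduced product has only the identity automorphism is $\Pi^2_1$-complete. So is the set of those for which every automorphism has a Borel lifting. No projective set separates the former set from the set of sequences whose reduced product has $2^{\fc}$ automorphisms.
\end{enumerate}
Each part remains true for reduced products having one fixed complete theory.
\end{thm}

For comparison, under CH isomorphism of reduced products is elementary equivalence, which is a Borel relation. Under $\OCA$ and MA, it is analytic on every class that recognizes coordinates. By Theorem~\ref{T.complete}, no projective notion of being `trivially isomorphic' can describe isomorphism in general. Stronger forcing axioms do not help, since they imply $\Triv$.

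A guiding heuristic in this subject is that forcing axioms remove all automorphisms that can consistently be removed (compare \cite[\S2]{FGVV}). This fails already for reduced products of finite structures. The following is a special case of Theorem~\ref{T.sentence}.

\begin{thm}\label{T.PFA}
There is a constructible sequence of finite $\cL$-structures whose reduced product has $2^{\fc}$ automorphisms whenever $\fc\le\aleph_2$, in particular under PFA or Martin's Maximum, but consistently has no automorphism other than the identity.
\end{thm}

We also show that under $\Triv$ every Polish group is the automorphism group of a reduced product, and that a reduced product with just two automorphisms can have one with no Borel lifting (Corollary~\ref{C.groups}).

The proof exploits a controlled failure of coordinate recognition. If coordinate $n$ contributes $b$ copies of some direct factor and coordinate $n+1$ contributes $N-a$ copies, then the product remembers only $b-a$. It can tell whether $a=b$, but it forgets their common value. This lets a reduced product verify a run of an automaton without retaining the run or its input. In this way we realize any Borel equivalence relation as isomorphism between the fibres of a map of reduced products. The fibres have many unwanted automorphisms, which we remove by iterating the construction.

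Several ingredients have precedents. Sizes of finite factors serve as non-elementary invariants in \cite{Gh,BF,DFV1}. Finkel and Todor\v cevi\'c \cite{FT} used rigidity of quotient Boolean algebras to study the isomorphism problem for $\omega$-tree-automatic structures. Simulating a quantifier by the set of isomorphism types in a disjoint union is a familiar device; see for instance \cite{KLL}. The auxiliary coding in \S\ref{S.coding} adapts a construction used in \cite{STV,GS}, and we claim no novelty for it.

Section~\ref{S.prelim} contains preliminaries. Section~\ref{S.realize} realizes Borel equivalence relations, and Section~\ref{S.main} proves Theorem~\ref{T.main}. Theorems~\ref{T.complete} and~\ref{T.PFA} are deduced in Section~\ref{S.limiting}. We end with remarks on the scope of the results and some questions.

\section{Preliminaries}\label{S.prelim}

\subsection{Reduced products and Borel maps}
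All reduced products are taken modulo $\Fin$. Thus sequences are identified if they agree at almost all (that is, all but finitely many) coordinates, and a relation holds if it holds at almost all coordinates.

A \emph{space} is a sequence $U=(U_n)_{n\in\N}$ of nonempty finite sets, and $\tilde U=\prod_nU_n/\Fin$. Products of spaces are formed levelwise, and $2$ also denotes the constant space $\{0,1\}$. We identify elements of $\tilde U$ with representatives when this is harmless.

A subset of $\tilde U$ is \emph{Borel} if its preimage in $\prod_nU_n$ is Borel. A map between such sets is \emph{Borel} if its graph is. The classes of almost equality are countable, so by the Lusin--Novikov theorem \cite[18.10]{Ke} a map is Borel if and only if it has a Borel lifting. For the same reason, Borel maps are closed under composition, and preimages and injective images of Borel sets under Borel maps are Borel.

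Every $\tilde U$ has a Borel injection into $\tilde2$: write the coordinates in binary on consecutive intervals. So does every Polish space: inject it into $2^\N$ and then send $x$ to $(x\rs n)_n$.

\begin{lemma}\label{L.padding}
Let $f\colon Z\to D$ be a Borel map between Borel sets, with a Borel right inverse $s$. There is a Borel map $\rho\colon Z\times\tilde2\to\tilde2$ such that $(z,r)\mapsto(f(z),\rho(z,r))$ is a bijection from $Z\times\tilde2$ onto $D\times\tilde2$.
\end{lemma}

\begin{proof}
Fix a Borel injection $j\colon Z\times\tilde2\to\tilde2$. The maps $(z,r)\mapsto(f(z),j(z,r))$ and $(d,r)\mapsto(s(d),r)$ are Borel injections in opposite directions, and both commute with the maps to $D$. The Schr\"oder--Bernstein construction gives a bijection equal to the first map on a Borel set and to the inverse of the second on its complement.
\end{proof}

The next lemma will take care of part \eqref{main.th} of Theorem~\ref{T.main}. Let $W_n=\{0,1\}^n$. Define a Borel map $\xi\colon\tilde W\to2^\N$ by letting $\xi(w)(i)=1$ if and only if $\{n>i\mid w(n)(i)=1\}$ has asymptotic density one.

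\begin{lemma}\label{L.theory}
Let $M_{n,j}$, for $n\in\N$ and $j\in W_n$, be structures in a countable language. There are $w_x\in\prod_nW_n$, for $x\in2^\N$, such that $w_x(n)$ depends only on $n$ and $x\rs n$, $\xi(w_x)=x$, and the theory of $\prod_nM_{n,w_x(n)}/\Fin$ does not depend on $x$.
\end{lemma}

\begin{proof}
By the Feferman--Vaught theorem \cite[6.3.2]{CK} and quantifier elimination for atomless Boolean algebras, the theory of a reduced product is determined by the set of sentences true in infinitely many factors. Call a sentence \emph{recurrent} if for infinitely many $n$ it holds in some $M_{n,j}$. List the recurrent sentences as $\varphi_0,\varphi_1,\dots$, each infinitely often. Choose an increasing sequence $n_i\ge2^i$ and $j_i\in W_{n_i}$ with $M_{n_i,j_i}\models\varphi_i$. Put $w_x(n_i)=j_i$, and $w_x(n)=x\rs n$ for all other $n$. Then $\xi(w_x)=x$, and the sentences true in infinitely many $M_{n,w_x(n)}$ are exactly the recurrent ones.
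\end{proof}

\subsection{Blocks}
A \emph{frame} is a poset that is a disjoint union of mutually incomparable finite chains, with only finitely many of each length. By a chain of a frame we always mean one of these maximal chains. The \emph{profile} of a frame assigns to each $\ell\ge1$ the number of its chains of length $\ell$.

Let $\cL_0=\{\le,\sD,\sH\}$, with $\sD$ and $\sH$ unary. For a finite frame $Y$ and $\varepsilon\in2$, the \emph{block} $B(Y,\varepsilon)$ is the set $\cP(Y)$ ordered by inclusion. The predicate $\sD$ holds of the downward closed sets. The predicate $\sH$ holds everywhere if $\varepsilon=0$ and nowhere if $\varepsilon=1$. We call $\varepsilon$ the \emph{mark} of the block.

Consider blocks $B(Y_n,\varepsilon_n)$ such that each length occurs in only finitely many $Y_n$; this will always be the case below. Their reduced product is $\cP(Y)/\Fin$ for the frame $Y=\bigsqcup_nY_n$. Here $\sD$ holds of the classes of downward closed sets, and $\sH$ holds everywhere or nowhere according as $\eta=\limsup_n\varepsilon_n$ is $0$ or $1$. We denote this structure by $B^*(Y,\eta)$.

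If each $M_n$ is a disjoint union of blocks, then $\prod_nM_n/\Fin$ is a disjoint union of structures $B^*(Y,\eta)$, one for each choice of blocks modulo finite changes. We call these its \emph{components}. Two elements are in the same component if and only if they have a common lower bound, so isomorphisms send components onto components.

The following lemma is our only use of $\Triv$.

\begin{lemma}\label{L.blocks}
Assume $\Triv$, and let $\Phi\colon B^*(Y,\eta)\to B^*(Y',\eta')$ be an isomorphism. Then $\eta=\eta'$, and $\Phi$ is induced by an order isomorphism between frames obtained from $Y$ and $Y'$ by deleting finitely many chains. In particular, the profiles of $Y$ and $Y'$ agree at almost all lengths.
\end{lemma}

\begin{proof}
The predicate $\sH$ gives $\eta=\eta'$. If one frame is finite then so is the other, and there is nothing more to prove. Otherwise $\Triv$ gives a bijection $g$ between cofinite subsets of $Y$ and $Y'$ that induces $\Phi$.

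Suppose that there are infinitely many pairs $a<b$ in $\dom(g)$ with $g(a)\not<g(b)$. Since chains are finite, we can choose such pairs $a_i<b_i$, for $i\in\N$, so that no chain of $Y'$ meets the images of two different pairs. Let $Z$ be the downward closure of $\{g(b_i)\mid i\in\N\}$. Then $g^{-1}[Z]$ contains every $b_i$ and no $a_i$, so it is not almost equal to a downward closed set. This contradicts preservation of $\sD$.

The same argument applies to $g^{-1}$. Hence $g$ maps almost every chain $C$ of $Y$ increasingly into a chain $C'$ of $Y'$. For almost every $C$, the map $g^{-1}$ in turn sends $C'$ increasingly into a chain, which must be $C$. So $g$ maps almost every chain isomorphically onto a chain, and by symmetry so does $g^{-1}$.
\end{proof}

\section{Realizing Borel equivalence relations}\label{S.realize}

\subsection{Automata with invariant runs}
We use automata with a B\"uchi acceptance condition, whose states and transitions may vary with time.

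\begin{definition}
An \emph{automaton} over a space $U$ consists of a space $Q$ of states and of sets of transitions $R_n\subseteq U_n\times Q_n\times Q_{n+1}\times2$. A \emph{run} on $u\in\tilde U$ is a pair $(q,\varepsilon)\in\tilde Q\times\tilde2$ such that $(u(n),q(n),q(n+1),\varepsilon(n))\in R_n$ for almost all $n$. It is \emph{accepting} if $\varepsilon(n)=1$ for infinitely many $n$. The automaton \emph{accepts} $u$ if it has an accepting run on $u$.
\end{definition}

The point of the next lemma is that the run is selected on the quotient. A finite change of the input changes it only finitely.

\begin{lemma}\label{L.automaton}
For every nonempty Borel $A\subseteq\tilde U$ there are an automaton that accepts exactly the elements of $A$ and a Borel map that assigns to each $u\in A$ an accepting run on $u$.
\end{lemma}

\begin{proof}
Let $\hat A\subseteq\prod_nU_n$ be the preimage of $A$. The space $[\N]^\infty$ of infinite subsets of $\N$ is homeomorphic to the Baire space. By \cite[13.7 and 15.2]{Ke} there is a Borel map $v\mapsto y_v$ from $\hat A$ to $[\N]^\infty$ whose graph is closed in $\prod_nU_n\times[\N]^\infty$. Let $T_n$ be the finite set $\{(v\rs n,y_v\cap n)\mid v\in\hat A\}$.

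A state at level $n$ is a pair $(F,k)$ such that $\emptyset\ne F\subseteq T_n$, $k\le n$, and $|t|\ge k$ for all $(s,t)\in F$. Put $(c,(F,k),(F',k'),\varepsilon)$ in $R_n$ if $k'\ge k+\varepsilon$ and for every $(s,t)\in F$ there is $(s^\frown c,t')\in F'$ with $t'\cap n=t$.

Suppose that $(F_n,k_n)$ are the states of an accepting run on $u$. Then $k_n\to\infty$. Starting at a sufficiently high level, choose successive extensions $(s_n,t_n)\in F_n$ as in the definition of $R_n$. Their union is a pair $(v,y)$ with $v$ almost equal to $u$ and $y$ infinite. It is a limit of points of the graph, so $v\in\hat A$. Thus $u\in A$.

Conversely, fix $u\in\hat A$. Let $V_k\subseteq\hat A$ be the finite set of sequences that agree with $u$ on $[k,\infty)$. Let $k_n$ be the largest $k\le n$ such that $|y_v\cap n|\ge k$ for all $v\in V_k$. The sequence $(k_n)$ is nondecreasing and unbounded. Put
\[
F_n=\{(v\rs n,y_v\cap n)\mid v\in V_{k_n}\},
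\]
and let $\varepsilon(n)=1$ if and only if $k_{n+1}>k_n$. Each $v\in V_{k_n}$ belongs to $V_{k_{n+1}}$ and satisfies $v(n)=u(n)$. So this is an accepting run, and it depends on $u$ in a Borel way. If $u'$ agrees with $u$ on $[k,\infty)$, then it has the same sets $V_j$ for $j\ge k$. The two runs therefore coincide as soon as $k_n\ge k$.
\end{proof}

\subsection{Bundles and connections}

\begin{definition}
A \emph{bundle} $X$ over $U$ assigns to each $n$ and $c\in U_n$ a nonempty finite disjoint union of blocks $X_{n,c}$. Its \emph{total space} is $X_n=\bigsqcup_{c\in U_n}X_{n,c}$, with the projection $p\colon\tilde X\to\tilde U$. The \emph{fibre} over $u\in\tilde U$ is the $\cL_0$-structure
\[
X[u]=p^{-1}(u)=\textstyle\prod_nX_{n,u(n)}/\Fin.
\]
Let $E$ be an equivalence relation on $\tilde U$. An \emph{$E$-connection} is a Borel equivalence relation $E'$ on $\tilde X$ such that $y\,E'\,y'$ implies $p(y)\,E\,p(y')$, and such that $E'\cap(X[u]\times X[u'])$ is the graph of an isomorphism from $X[u]$ onto $X[u']$ whenever $u\,E\,u'$.
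\end{definition}

\begin{proposition}\label{P.bundle}
Let $E$ be a Borel equivalence relation on $\tilde U$, and let $\ell_0,\ell_1,\dots$ be distinct positive integers. There is a bundle $X$ over $U$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{b.conn} $X$ has an $E$-connection.
\item\label{b.sep} If $\Triv$ holds and $X[u]\cong X[u']$, then $u\,E\,u'$.
\item\label{b.len} The frame of each block of $X_{n,c}$ has a chain of length $\ell_{2n+1}$, and all of its chains have length $\ell_{2n}$, $\ell_{2n+1}$, or $\ell_{2n+2}$.
\item\label{b.win} Let $J\subseteq\N$ be a finite interval and let $s\ne s'$ belong to $\prod_{n\in J}U_n$. One can choose a block of each $X_{n,s(n)}$, $n\in J$, so that the sum of their profiles is not obtained by any choice of one block from each $X_{n,s'(n)}$, $n\in J$.
\end{enumerate}
\end{proposition}

Thus a whole fibre remembers only the $E$-class of $u$, while a finite interval of factors remembers the restriction of $u$ exactly.

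\begin{proof}
Apply Lemma~\ref{L.automaton} to $E$, obtaining an automaton over $U\times U$. Enlarge it by two kinds of new states.
\begin{itemize}
\item The \emph{recording} states at level $n$ are the sequences $r\in\prod_{i<n}U_i$. Their outgoing transitions are $((c,e),r,r^\frown c,0)$, for $c,e\in U_n$.
\item There is one \emph{waiting} state at each level. Its outgoing transitions are $((c,e),\mathrm{wait},b,0)$, for all $c,e\in U_n$ and all states $b$ of the next level, old or new.
\end{itemize}
Only transitions between old states have last entry $1$, and no transition leaves the old states. Hence the enlarged automaton $(Q,R)$ still accepts exactly $E$. Identify $Q_n$ with $\{1,\dots,N_n\}$ so that $1$ is the waiting state. Identify $U_n$ with $\{1,\dots,|U_n|\}$.

A \emph{tile} at level $n$ is a tuple
\[
(c,e,a,b,\varepsilon)\in U_n\times U_n\times\{0,\dots,N_n+1\}\times Q_{n+1}\times2
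\]
such that either $((c,e),a,b,\varepsilon)\in R_n$ or $a\in\{0,N_n+1\}$. Its block has mark $\varepsilon$, and its frame consists of
\begin{itemize}
\item $N_n+1-a$ chains of length $\ell_{2n}$,
\item $e$ chains of length $\ell_{2n+1}$, and
\item $b$ chains of length $\ell_{2n+2}$.
\end{itemize}
Let $X_{n,c}$ consist of two copies of the block of each tile with first entry $c$. Then \ref{b.len} holds.

Let $Z_n$ be the set of tiles at level $n$. For $z\in\tilde Z$ write $z(n)=(u(n),e(n),a_n,b_n,\varepsilon_n)$. Define the \emph{trace} of $z$ to be $t(z)=(u,e,d,\eta)$, where
\[
d(n)=b_n-a_{n+1},\qquad \eta=\limsup_n\varepsilon_n.
\]
Here $d$ ranges over $\prod_n\{-N_{n+1},\dots,N_{n+1}\}/\Fin$. The components of $X[u]$ are indexed by the pairs $(z,r)$ with $z$ lying over $u$ and $r\in\tilde2$. Such a component is $B^*(Y_z,\eta)$, where the profile of $Y_z$ satisfies
\begin{equation}\label{eq.profile}
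\ell_{2n+1}\mapsto e(n),\qquad \ell_{2n+2}\mapsto N_{n+1}+1+d(n).
\end{equation}

\begin{claim}\label{C.trace}
The range of $t$ is the Borel set
\[
D=\{(u,e,d,\eta)\mid d\ne0\ \text{ or }\ \eta=0\ \text{ or }\ u\,E\,e\},
\]
and $t\colon\tilde Z\to D$ has a Borel right inverse.
\end{claim}

\begin{proof}
Suppose that $t(z)=(u,e,0,1)$. Then $a_{n+1}=b_n\in Q_{n+1}$ for almost all $n$. So almost all tiles of $z$ are transitions, and they form an accepting run on $(u,e)$. Hence $u\,E\,e$, and the range of $t$ is contained in $D$.

If $u\,E\,e$, the run selected by Lemma~\ref{L.automaton} gives a preimage of $(u,e,0,1)$. For the remaining points of $D$ we have $d\ne0$ or $\eta=0$, and we put
\[
(b_n,a_{n+1},\varepsilon_{n+1})=
\begin{cases}
(1,\ 1,\ 0)&\text{if }d(n)=0,\\
(d(n),\ 0,\ \eta)&\text{if }d(n)>0,\\
(N_{n+1}+1+d(n),\ N_{n+1}+1,\ \eta)&\text{if }d(n)<0.
\end{cases}
\]
For every $n\ge1$, either $a_n\in\{0,N_n+1\}$, or $a_n$ is the waiting state and $\varepsilon_n=0$. Therefore $(u(n),e(n),a_n,b_n,\varepsilon_n)$ is a tile. The trace of this sequence is $(u,e,d,\eta)$. The formula is Borel and respects almost equality.
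\end{proof}

\ref{b.conn} Number the chains of each length in the frame of each tile. Then number the chains of each length in $Y_z$ consecutively, taking those from the lower level first. Label each point of $Y_z$ by the length of its chain, the number of its chain, and its position in the chain. Changing finitely many tiles affects only finitely many labels. If $z$ and $z'$ have the same $e$, $d$, and $\eta$, then by \eqref{eq.profile} equality of labels induces an isomorphism
\[
\iota_{z,z'}\colon B^*(Y_z,\eta)\to B^*(Y_{z'},\eta).
\]
The relation $\iota_{z,z'}(y)=y'$ is Borel in all four variables. Also, $\iota_{z,z}$ is the identity and $\iota_{z',z''}\circ\iota_{z,z'}=\iota_{z,z''}$.

Apply Lemma~\ref{L.padding} to $t$, obtaining $\rho$. Let $y$ and $y'$ lie in the components indexed by $(z,r)$ and $(z',r')$, where $t(z)=(u,e,d,\eta)$ and $t(z')=(u',e',d',\eta')$. Declare $y\,E'\,y'$ if
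\[
u\,E\,u',\quad(e,d,\eta)=(e',d',\eta'),\quad\rho(z,r)=\rho(z',r'),\quad\iota_{z,z'}(y)=y'.
\]
This is a Borel equivalence relation. The map $(z,r)\mapsto(e,d,\eta,\rho(z,r))$ is a bijection from the set of components of $X[u]$ onto $D_u\times\tilde2$, where $D_u$ is the section of $D$ at $u$. If $u\,E\,u'$ then $D_u=D_{u'}$. So $E'$ matches the components of $X[u]$ and $X[u']$ bijectively, and it is an isomorphism on each.

\ref{b.sep} Since $u\,E\,u$, the fibre $X[u]$ has a component with trace $(u,u,0,1)$. By Lemma~\ref{L.blocks} and \eqref{eq.profile}, an isomorphic component of $X[u']$ must have trace $(u',u,0,1)$. By Claim~\ref{C.trace}, $u'\,E\,u$.

\ref{b.win} Let $J=[i,j]$. Fix a recording state $r$ at level $i$, and choose tiles over $s$ that follow the recording states from $r$ to $r^\frown s$. Suppose that tiles $(s'(n),e_n,a_n,b_n,\varepsilon_n)$, $n\in J$, give the same sum of profiles. Counting chains of length $\ell_{2i}$ gives $a_i=r$. Counting those of length $\ell_{2n+2}$ gives $b_n=a_{n+1}$ for $i\le n<j$, and $b_j=r^\frown s$. By induction these tiles also follow recording states, so $b_j=r^\frown s'$. This contradicts $s\ne s'$.
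\end{proof}

\section{Proof of Theorem \ref{T.main}}\label{S.main}

\subsection{From structures to equivalence relations on pairs}\label{S.colour}
For a nonempty set $A$ and $k\ge2$, let $\Sh_k(A)$ be the de Bruijn digraph. Its vertex set is $A^k$, and it has an edge from $\bar a$ to $\bar b$ when $(a_2,\dots,a_k)=(b_1,\dots,b_{k-1})$. This construction commutes with reduced products.

\begin{lemma}\label{L.shift}
A vertex of $\Sh_k(A)$ is determined by its sets of in-neighbours and out-neighbours. Every isomorphism $\Sh_k(A)\to\Sh_k(A')$ acts coordinatewise by a bijection $A\to A'$.
\end{lemma}

\begin{proof}
The in-neighbours determine the first $k-1$ entries, and the out-neighbours determine the last $k-1$. The vertices with loops are the constant tuples, so an isomorphism induces a bijection $A\to A'$. It acts coordinatewise because $a_i=a$ if and only if some vertex has both a walk of length $k-i$ to $\bar a$ and a walk of length $k-1$ to $(a,\dots,a)$.
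\end{proof}

Fix a Borel family $(\A_x)$. Let $A^*_x$ be the set of nonempty finite tuples from $\A_x$. Colour a pair $(\bar a,\bar b)$ of such tuples by the length of $\bar a$ and the quantifier-free type of $\bar a^\frown\bar b$. The colours record lengths and equalities between entries. Hence the colour-preserving bijections $A^*_x\to A^*_y$ are exactly the maps induced by isomorphisms $\A_x\to\A_y$.

Fix a Borel injection of the ambient Polish space of tuples into $\tilde2$ that omits $\fc$ points. Through it we regard each $A^*_x$ as a subset of $\tilde2$. Let
\[
U^0=W\times2\times2,
\]
with $W$ and $\xi$ as in Lemma~\ref{L.theory}. The \emph{colour} of $(w,a,b)\in\tilde U^0$ is the colour of $(a,b)$ in $A^*_{\xi(w)}$ if both $a$ and $b$ lie in this set. All other triples receive one new colour. Having the same colour is a Borel equivalence relation on $\tilde U^0$, which we call $E$.

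For $w,w'\in\tilde W$, the sets $A^*_{\xi(w)}$ and $A^*_{\xi(w')}$ have complements of size $\fc$. It follows that $\A_{\xi(w)}\cong\A_{\xi(w')}$ if and only if some permutation $\beta$ of $\tilde2$ satisfies
\begin{equation}\label{eq.beta}
(w,a,b)\ E\ (w',\beta(a),\beta(b))\qquad\text{for all }a,b\in\tilde2.
\end{equation}

\subsection{Isomorphisms}\label{S.iso}
Let $X$ be a bundle over $U^0$ given by Proposition~\ref{P.bundle} for $E$. For $j\in W_n$, let $K_{n,j}$ be the disjoint union of the four structures $X_{n,(j,a,b)}$. Expand it by a binary relation $\sP$ that holds between an element over $(j,a,b)$ and an element over $(j,a',b')$ exactly when $b=a'$.

The reduced product $\cK_w=\prod_nK_{n,w(n)}/\Fin$ is the disjoint union of the fibres $X[w,a,b]$, for $a,b\in\tilde2$. Its relation $\sP$ is the pullback of the edge relation of $\Sh_2(\tilde2)$. By Lemma~\ref{L.shift}, $\cK_w\cong\cK_{w'}$ if and only if there is a permutation $\beta$ of $\tilde2$ with $X[w,a,b]\cong X[w',\beta(a),\beta(b)]$ for all $a$ and $b$. By \eqref{eq.beta} and Proposition~\ref{P.bundle}\ref{b.conn},\ref{b.sep},
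\begin{equation}\label{eq.iso}
\A_{\xi(w)}\cong\A_{\xi(w')}\ \Longrightarrow\ \cK_w\cong\cK_{w'},
\end{equation}
and $\Triv$ implies the converse.

It remains to pass to digraphs. The four relations of $K_{n,j}$ are nonempty, and so are those of $\cK_w$. Replacing them by their $6$-ary product $\Theta={\le}\times\sD\times\sH\times\sP$ therefore does not change the isomorphisms. Let $\Gamma_{n,j}$ be obtained from $\Sh_6(K_{n,j})$ by doubling each vertex outside $\Theta$, with the edge relation pulled back from $\Sh_6(K_{n,j})$.

Then $\cG_w=\prod_n\Gamma_{n,w(n)}/\Fin$ is obtained from $\Sh_6(\cK_w)$ by replacing each vertex outside $\Theta$ with $\fc$ copies. By Lemma~\ref{L.shift}, two vertices are copies of the same tuple if and only if they have the same in- and out-neighbours. An isomorphism $\cG_w\to\cG_{w'}$ thus induces an isomorphism of the de Bruijn digraphs that preserves $\Theta$, and this comes from an isomorphism $\cK_w\to\cK_{w'}$. The other direction is immediate, so
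\begin{equation}\label{eq.graph}
\cK_w\cong\cK_{w'}\iff\cG_w\cong\cG_{w'}.
\end{equation}

\subsection{Automorphisms}
Refine $E$ to a Borel equivalence relation $E^0$ by making each $(w,a,a)$ with $a\notin A^*_{\xi(w)}$ a class of its own. Call a permutation $\beta$ of $\tilde2$ \emph{$w$-admissible} if $(w,a,b)\,E^0\,(w,\beta(a),\beta(b))$ for all $a$ and $b$. Such a permutation is the identity outside $A^*_{\xi(w)}$ and preserves colours on it. So the $w$-admissible permutations correspond exactly to the automorphisms of $\A_{\xi(w)}$.

Fix pairwise distinct even positive integers $\ell^k_i$, for $k,i\in\N$. By recursion on $k$, let $X^k$ be a bundle over $U^k$ given by Proposition~\ref{P.bundle} for $E^k$ and the lengths $(\ell^k_i)_i$. Let $U^{k+1}$ be its total space, and let $E^{k+1}$ be an $E^k$-connection. The recursion can continue because connections are Borel.

The $n$-th factor will consist of the first $n+1$ storeys of this tower, closed off by rigid blocks. Choose pairwise distinct odd positive integers $\lambda(n,c)$, for $n\in\N$ and $c\in U^n_n$. The \emph{cap} $C_{n,c}$ is the block with mark $0$ whose frame is a single chain of length $\lambda(n,c)$. For $j\in W_n$, let $U^k_{n,j}$ be the set of elements of $U^k_n$ that project to $j$. Let
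\[
M_{n,j}=\bigsqcup_{k\le n}U^k_{n,j}\ \sqcup\bigsqcup_{c\in U^n_{n,j}}C_{n,c}\ \sqcup\ \{\infty\}.
\]
Elements of $U^k_{n,j}$ are said to have \emph{depth} $k$. Regard $\infty$ and each element of depth $0$ as a one-point block $B(\emptyset,0)$. Then $M_{n,j}$ is a disjoint union of blocks.

We expand it to the language $\cL=\cL_0\cup\{\sP,\sS\}$, with $\sP$ and $\sS$ binary. The relation $\sP$ consists of the pairs $((j,a,b),(j,b,b'))$ of elements of depth $0$. The relation $\sS$ is specified by its sections $\sS[c]=\{y\mid\sS(c,y)\}$:
\[
\sS[c]=\begin{cases}
X^k_{n,c}&\text{if $c$ has depth }k<n,\\
C_{n,c}&\text{if $c$ has depth }n,\\
\{\infty\}&\text{otherwise.}
\end{cases}
\]

Fix $w\in\tilde W$ and let $\cM_w=\prod_nM_{n,w(n)}/\Fin$. For $u\in\cM_w$, the section $\sS[u]=\prod_n\sS[u(n)]/\Fin$ is a nonempty union of components. Call $u$ \emph{pure of depth $k$} if $u(n)$ has depth $k$ for almost all $n$, and \emph{mixed} if there is no such $k$. The pure elements of depth $k$ are the elements of $\tilde U^k$ lying over $w$, and for them $\sS[u]=X^k[u]$. None of the relations $\le$, $\sP$, $\sS$ links a pure element with a mixed one, in either order.

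\begin{lemma}\label{L.mixed}
Assume $\Triv$. Every automorphism $\Phi$ of $\cM_w$ fixes all mixed elements and preserves the set of pure elements of each depth.
\end{lemma}

\begin{proof}
Fix $u$ and let $u'=\Phi(u)$. We first consider coordinates that lie in caps. Apply Lemma~\ref{L.blocks} to the isomorphism between the component of $u$ and that of $u'$. A chain of length $\lambda(n,c)$ occurs in the frame of a component only if its $n$-th block is $C_{n,c}$, and a finite chain has no nontrivial automorphism. Hence for almost all $n$,
\begin{equation}\label{eq.cap}
\text{if $u(n)$ or $u'(n)$ lies in a cap, then }u(n)=u'(n).
\end{equation}

Next, $\Phi$ maps $\sS[u]$ isomorphically onto $\sS[u']$. Consider the frame of any component of $\sS[u]$. For $k<n$, by Proposition~\ref{P.bundle}\ref{b.len} it has a chain of length $\ell^k_{2n+1}$ if and only if $u(n)$ has depth $k$. It has a chain of length $\lambda(n,c)$ if and only if $u(n)=c$. The same holds for $u'$. By Lemma~\ref{L.blocks} and \eqref{eq.cap}, for almost all $n$ one of the following holds.
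\begin{enumerate}[label=(\roman*)]
\item\label{i.active} $u(n)$ and $u'(n)$ have the same depth $k$, and $k<n$.
\item $u(n)=u'(n)$, and this element has depth $n$, lies in a cap, or is $\infty$.
\end{enumerate}
After a finite change of $u'$ we may assume this for all $n$. The assertion about pure elements follows.

Suppose that $u$ is mixed and $u'\ne u$. Partition the set of $n$ satisfying \ref{i.active} into maximal intervals on which the depth is constant. All of these intervals are finite, because $u$ is mixed. So $u\rs J\ne u'\rs J$ for infinitely many of the intervals $J$.

If $J=[i,j]$ has depth $k$, associate to it the lengths $\ell^k_m$ for $2i\le m\le2j+2$. In any component of $\sS[u]$ or $\sS[u']$, the coordinates in $J$ contribute only chains of these lengths. By maximality of $J$, no other coordinate contributes any. On each $J$ with $u\rs J\ne u'\rs J$, choose blocks as in Proposition~\ref{P.bundle}\ref{b.win}, and choose arbitrary blocks of $\sS[u(n)]$ elsewhere. This gives a component of $\sS[u]$. Its profile differs from that of any component of $\sS[u']$ at a length associated to each such $J$, hence at infinitely many lengths. This contradicts Lemma~\ref{L.blocks}.
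\end{proof}

\begin{proposition}\label{P.aut}
For every $w$-admissible $\beta$ there is an automorphism $\Phi_\beta$ of $\cM_w$ such that $\Phi_\beta(w,a,b)=(w,\beta(a),\beta(b))$ for all $a,b\in\tilde2$. If $\Triv$ holds, then every automorphism of $\cM_w$ is one of the $\Phi_\beta$.
\end{proposition}

\begin{proof}
Let $\Phi_\beta$ be the identity on mixed elements. We define it on pure elements by recursion on depth, so that it permutes the elements $u$ of depth $k$ and satisfies $u\,E^k\,\Phi_\beta(u)$. At depth $0$, use the formula in the statement. Given $u$ of depth $k$, map $X^k[u]$ onto $X^k[\Phi_\beta(u)]$ by the isomorphism that the connection $E^{k+1}$ provides. This defines $\Phi_\beta$ at depth $k+1$ and maintains the recursive hypothesis. The resulting bijection preserves $\sP$, $\sS$, and the relations of $\cL_0$, as well as their complements.

Now assume $\Triv$ and let $\Phi$ be any automorphism. By Lemma~\ref{L.mixed} it fixes mixed elements and preserves depths. If $u$ is pure of depth $k$, then $\Phi$ maps $X^k[u]$ isomorphically onto $X^k[\Phi(u)]$. By Proposition~\ref{P.bundle}\ref{b.sep},
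\begin{equation}\label{eq.Ek}
u\ E^k\ \Phi(u)\qquad\text{for all $k$ and all pure $u$ of depth $k$.}
\end{equation}
On depth $0$ the map $\Phi$ preserves $\sP$, so by Lemma~\ref{L.shift} it is induced by a permutation $\beta$ of $\tilde2$. By \eqref{eq.Ek}, $\beta$ is $w$-admissible.

Suppose that $\Phi$ and $\Phi_\beta$ agree at depth $k$. Let $u$ be pure of depth $k$ and let $y\in X^k[u]$. Both $\Phi(y)$ and $\Phi_\beta(y)$ lie in $X^k[\Phi(u)]$, and by \eqref{eq.Ek} at depth $k+1$ both are $E^{k+1}$-equivalent to $y$. There is only one such element. By induction, $\Phi=\Phi_\beta$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Apply Lemma~\ref{L.theory} to the array $(M_{n,j})$ to obtain $w_x$, and to the array $(\Gamma_{n,j})$ to obtain $w'_x$. Put $M^x_n=M_{n,w_x(n)}$ and $\Gamma^x_n=\Gamma_{n,w'_x(n)}$. Then \eqref{main.th} holds, and $\xi(w_x)=\xi(w'_x)=x$. Part \eqref{main.iso} follows from \eqref{eq.iso}, its converse under $\Triv$, and \eqref{eq.graph}. Part \eqref{main.aut} follows from Proposition~\ref{P.aut}. The required injection sends an element $a$ of $\A_x$, viewed as a tuple of length one, to $(w_x,a,a)$.
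\end{proof}

\section{Complexity and limiting examples}\label{S.limiting}

\subsection{Coding third-order statements}\label{S.coding}
A \emph{constraint} on a Polish space $\Omega$ is a Borel set $C\subseteq\Omega^k\times\Omega^k$, for some $k\ge1$. A partial function $f$ from $\Omega$ to $\Omega$ \emph{obeys} $C$ if $(y_1,\dots,y_k,f(y_1),\dots,f(y_k))\in C$ for all $y_1,\dots,y_k\in\dom(f)$. A \emph{solution} is a total function that obeys $C$.

\begin{lemma}\label{L.normal}
For every $\Sigma^2_1$ set $\Lambda\subseteq2^\N$ there is a Borel family of constraints $(C_x)_{x\in2^\N}$ such that $C_x$ has $2^{\fc}$ solutions if $x\in\Lambda$ and none otherwise.
\end{lemma}

\begin{proof}
Let $\Lambda$ be defined by $\exists X\,\theta(x,X)$. Let $\Omega=2^\N$ and regard $\N$ as a subset of $\Omega$. Then $\theta$ is a first-order formula about $\Omega$, equipped with Borel relations and the predicate $X$. By Skolemization, $x\in\Lambda$ if and only if there are functions $f_1,\dots,f_m$ from finite powers of $\Omega$ into $\Omega$ that satisfy a certain universal sentence with parameter $x$. One of them plays the role of the characteristic function of $X$.

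Fix Borel injections $\pi_i$ from the domains of the $f_i$ into $\Omega$ whose ranges are disjoint and together omit $\fc$ points. Replace $f_i$ by $F\circ\pi_i$, for a single unary function symbol $F$. Working from the inside out, replace each term $F(\tau)$ by $F(y)$, where $y$ is a new universally quantified variable, and add the premise $y=\tau$. The resulting sentence says that $F$ is a solution of a constraint $C_x$, which is Borel jointly with $x$. The values of $F$ outside the ranges of the $\pi_i$ are irrelevant, so one solution yields $2^{\fc}$.
\end{proof}

The next lemma linearizes a countably directed inverse system, in the manner of \cite{STV,GS}. A Borel colouring of pairs with values in a Polish space is regarded as a Borel structure, with one binary relation for each basic open set of colours.

\begin{lemma}\label{L.linear}
To each constraint $C$ one can associate Borel structures $\A(C)$, $\A^0(C)$, and $\A^1(C)$ with the following properties.
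\begin{enumerate}
\item $\Aut(\A(C))$ is isomorphic to the group of finite sets of solutions of $C$ under symmetric difference. If a solution $F$ is not Borel, then neither is the automorphism corresponding to $\{F\}$.
\item $\A^0(C)\cong\A^1(C)$ if and only if $C$ has a solution.
\end{enumerate}
Borel families of constraints give Borel families of structures.
\end{lemma}

\begin{proof}
For $a\in\Omega^\N$, let $S_a$ be the set of functions with domain $\ran(a)$ that obey $C$. We code $f\in S_a$ by $f\circ a\in\Omega^\N$. Let $G_a$ be the group of finite subsets of $S_a$ under symmetric difference, written additively. Write $a\preceq b$ if $\ran(a)\subseteq\ran(b)$. In this case restriction of functions extends to a homomorphism $h\mapsto h\rs a$ from $G_b$ to $G_a$. It preserves the parity of $|h|$ and does not increase $|h|$.

The universe of $\A(C)$ is $\{(a,g)\mid a\in\Omega^\N,\ g\in G_a\}$. The pair $((a,g),(b,h))$ has colour $(a,b,g+h\rs a)$ if $a\preceq b$, and colour $(a,b)$ otherwise. Let $\A^i(C)$ be the substructure on which $|g|\equiv i\pmod2$. All of this is Borel, uniformly in parameters.

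Let $\Phi$ be an automorphism of $\A(C)$ or an isomorphism from $\A^0(C)$ onto $\A^1(C)$. The colours of pairs with $a=b$ show that $\Phi(a,g)=(a,g+t_a)$ for some $t_a\in G_a$. A map of this form preserves all colours if and only if $t_b\rs a=t_a$ whenever $a\preceq b$. Call such a family $(t_a)$ \emph{coherent}. A finite set $\cF$ of solutions gives the coherent family
\begin{equation}\label{eq.coherent}
t_a=\sum_{F\in\cF}\{F\rs\ran(a)\},
\end{equation}
in which every $|t_a|$ has the parity of $|\cF|$. Distinct sets $\cF$ give distinct families. Both assertions will follow once we show that every coherent family has this form.

Let $(t_a)$ be coherent. The number $|t_a|$ is nondecreasing in $a$, and any countably many indices have an upper bound. Hence $|t_a|$ attains a maximum, say at $a_0$. For $a_0\preceq a\preceq b$, restriction must then map $t_b$ bijectively onto $t_a$. So each $f\in t_{a_0}$ has a unique extension in every $t_a$ with $a\succeq a_0$. By directedness these extensions are compatible, and their union is a solution. The set $\cF$ of solutions obtained in this way satisfies \eqref{eq.coherent} for all $a\succeq a_0$, and by coherence for all $a$.
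\end{proof}

\subsection{There is no projective dividing line}

\begin{proof}[Proof of Theorem~\ref{T.complete}]
A map between reduced products is coded by a set of pairs of reals. That it is an isomorphism, that it is the identity, and that it has a Borel lifting can all be expressed with quantifiers over reals. This gives the upper bounds.

Let $\Lambda$ be a complete $\Sigma^2_1$ set, and let $C_x$ be as in Lemma~\ref{L.normal}. Apply Theorem~\ref{T.main} to the family $\A_{i^\frown x}=\A^i(C_x)$. By Lemma~\ref{L.linear}, $x\in\Lambda$ if and only if $\cG^{0^\frown x}\cong\cG^{1^\frown x}$.

Next apply Theorem~\ref{T.main} to the family $\A(C_x)$. If $x\notin\Lambda$, then $\cM^x$ has only the identity automorphism. If $x\in\Lambda$, then it has $2^{\fc}$ automorphisms, of which at most $\fc$ have Borel liftings. The maps from $x$ to the sequences of factors are continuous, so the completeness assertions follow. The preimage of a separating set would be $\Lambda$ or its complement, so no such set is projective. The last sentence of the theorem follows from Theorem~\ref{T.main}\eqref{main.th}.
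\end{proof}

\subsection{Forcing axioms do not maximize rigidity}

\begin{theorem}\label{T.sentence}
Let $\psi$ be a $\Sigma^2_1$ sentence without parameters. One can define, inside the constructible universe $L$, a sequence $(M_n)$ of finite $\cL$-structures and sequences $(\Gamma_n)$ and $(\Gamma'_n)$ of finite digraphs, for which ZFC proves the following.
\begin{enumerate}
\item If $\psi$ holds, then $\prod_nM_n/\Fin$ has $2^{\fc}$ automorphisms, and $\prod_n\Gamma_n/\Fin\cong\prod_n\Gamma'_n/\Fin$.
\item If $\psi$ fails and $\Triv$ holds, then $\prod_nM_n/\Fin$ has only the identity automorphism, and $\prod_n\Gamma_n/\Fin\not\cong\prod_n\Gamma'_n/\Fin$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{L.normal} and~\ref{L.linear} turn $\psi$ into explicit Borel structures with codes in $L$. Carry out the constructions of Section~\ref{S.main} in $L$, choosing the $<_L$-least automata and Borel codes. They do not require $\Triv$.

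The verification of Theorem~\ref{T.main} uses just two facts about each bundle, beyond its finite description. The first is that its automaton accepts exactly the given Borel equivalence relation. The second is that the chosen Borel relation on its total space is a connection. Both are $\Pi^1_2$ statements about the codes. By Shoenfield's absoluteness theorem they hold in $V$. So the sequences constructed in $L$ satisfy Theorem~\ref{T.main} in $V$, and we conclude as in the proof of Theorem~\ref{T.complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.PFA}]
The statement $\fc\le\aleph_2$ is $\Sigma^2_1$. It says that there are a well-ordering $\prec$ of the reals and a family $(\prec_y)_y$ such that $\prec_y$ well-orders the $\prec$-predecessors of $y$ with all proper initial segments countable. It follows from PFA, and hence from Martin's Maximum (see \cite[Chapter~31]{Je}). On the other hand, Dow \cite{Do} proved that $\Triv$ is consistent with $\fc>\aleph_2$. Apply Theorem~\ref{T.sentence}.
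\end{proof}

Other choices of $\psi$ give other examples. For instance, under $\Triv$ there are two fixed reduced products of finite digraphs that are isomorphic if and only if there is a P-point.

\subsection{Prescribed automorphism groups}

\begin{corollary}\label{C.groups}
Assume $\Triv$.
\begin{enumerate}
\item Every Polish group, in particular every countable group, is abstractly isomorphic to the automorphism group of a reduced product of finite $\cL$-structures.
\item Some reduced product of finite $\cL$-structures has exactly two automorphisms, one of which has no Borel lifting.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Colour a pair $(g,h)$ of group elements by $g^{-1}h$. The automorphisms of this Borel structure are the left translations. Apply Theorem~\ref{T.main}.

(2) Let $\Omega$ be the disjoint union of the space of trees on $\N$, the space $\N^\N$, and a point $*$. Require that $F(y)=*$ unless $y$ is a tree and $F(y)$ is a branch of $y$. Require also that if $z$ is a branch of a tree $y$, then $F(y)\ne*$ and $F(y)\le_{\mathrm{lex}}z$. This is a constraint $C$ with $k=2$. Its unique solution sends each ill-founded tree to its leftmost branch and everything else to $*$. The solution is not Borel, since the set of ill-founded trees is not. So $\A(C)$ has exactly two automorphisms, and one of them is not Borel. Its extension in Theorem~\ref{T.main}\eqref{main.aut} has no Borel lifting.
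\end{proof}

\section{Concluding remarks}

\subsection{The scope of the results}
Theorem~\ref{T.complete} concerns individual reduced products. It shows that their rigidity is determined neither by their theory nor by any projective property of the sequence of factors. It does not exclude a criterion for the stronger property that \emph{all} reduced products from a given class, with repetitions allowed, have only trivial automorphisms. Coordinate recognition is a property of this stronger kind. Our construction needs each level to occur exactly once, and its connections move direct factors between adjacent coordinates.

\subsection{Questions}
The preceding remark leads to the first question.

\begin{question}
Assume $\OCA$ and MA. How complicated are isomorphism and rigidity for reduced \emph{powers} of countable structures?
\end{question}

The digraphs in \S\ref{S.iso} depend on their orientation in an essential way.

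\begin{question}
Under the same axioms, is isomorphism of reduced products projective for finite undirected graphs? Is it projective for finite groups?
\end{question}

Isomorphism of reduced products is Borel under CH and as complicated as possible under $\Triv$. We do not know whether anything lies between these.

\begin{question}
Does ZFC prove that isomorphism of reduced products of finite digraphs either coincides with elementary equivalence or is $\Sigma^2_1$-complete?
\end{question}

\end{document}
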